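\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathbf{Sol}}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\Ahat}{\widehat{\mathrm{A}}}
\newcommand{\nE}{\nabla^E}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\title[The chiral anomaly via the Hilbert transform]{The chiral anomaly in curved backgrounds via the Hilbert transform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of B\"ar and Strohmaier for the charge that gravitational and gauge fields create in a Weyl field on a spatially compact globally hyperbolic space-time.
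The Hilbert transform in time and an integration by parts show that the initial and final vacuum projectors differ by a smoothing operator.
They also show that the charge minus the $\eta$-terms depends continuously on the background.
The formula then follows by integrality.
The argument uses no microlocal analysis, no spectral flow and no Lorentzian index theorem.
\end{abstract}
\maketitle

\section{Introduction}

The classical Weyl equation conserves charge, but the quantized Weyl field need not.
A time-dependent background can lift modes out of the Dirac sea, so that the vacuum of an early observer looks charged to a late one.
This is the integrated form of the chiral anomaly of Adler, Bell and Jackiw \cite{Adler,BJ}.\\

\emph{Historical background.}
Charged vacua in external fields were studied by Klaus and Scharf \cite{KS}, and charge creation by gravity was found by Gibbons \cite{Gibbons}.
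B\"ar and Strohmaier \cite[Thm.~3.1]{BS16} proved the general formula: the charge is an integral of $\Ahat\wedge\ch(\nE)$ corrected by the $\eta$-invariants of two Cauchy hypersurfaces.
We restate it as Theorem~\ref{thm:main}.

Their proof rests on their Lorentzian index theorem \cite{BS19} and has four stages.
Fourier integral operators and Feynman parametrices show that the vacuum projectors form a Fredholm pair with smoothing difference.
The index of this pair is identified with a spectral flow.
The spectral flow is identified with the index of a Riemannian boundary value problem.
That index is given by the theorem of Atiyah, Patodi and Singer \cite{APS}.\\

\emph{This article.}
We replace the first three stages by one computation.
Where the background is static, splitting a solution into positive and negative frequencies is the same as taking its Hilbert transform in time.
The Hilbert transform still makes sense where the background is not static.
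It fails to preserve the equation only by a term involving the difference quotient of the Hamiltonian, which is smooth.
This term is therefore a smooth time average of the solution, and such averages are smoothing by ellipticity in space.
Section~\ref{sec:hilbert} carries this out, and it contains all the hyperbolic analysis beyond the energy estimate.

The computation also shows that the difference between the two sides of the formula depends continuously on the background.
This difference is an integer, and it vanishes for a static background.
Hence it always vanishes.
Besides textbook facts we quote two Riemannian results, both stated in Section~\ref{sec:eta}: the Atiyah--Patodi--Singer formula, needed only modulo integers, and the heat integral for the $\eta$-invariant.\\

\emph{Related work and sources of ideas.}
Van den Dungen and Ronge \cite{DR} gave an abstract proof that the Lorentzian index is a spectral flow, taking the Fredholm property as a hypothesis.
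Islam and Ronge \cite{IR} extended that route to the equivariant case.
A purely Lorentzian and local proof, based on Hadamard expansions, is given in \cite{BSlocal}.
Amar \cite{Amar} combines microlocal Fredholm theory with a continuous Wick rotation.
Closest to Section~\ref{sec:hilbert} are the Egorov theorem of Shen and Wrochna \cite{SW} and the almost invariant projections of \cite{GS,CM}.
These also compare frequency splittings at different times, but they use the pseudodifferential calculus.

Several of our ingredients are borrowed.
Writing a function of an operator as an integral of its wave group is standard \cite{CGT}, as is the smoothness of the commutator of the Hilbert transform with a smooth function.
Smooth time averages are used to construct Hadamard states in \cite{FL}.
Smoothing the sign function by the error function is familiar from Getzler's spectral flow formula \cite{Getzler}; see also \cite{BZ}.
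The expression of the charge as a trace comes from \cite{BS16}, the integrality of that trace from \cite{ASS}, and the comparison of Lorentzian with Riemannian characteristic forms from \cite{BS19}.
We include the short proofs of these last three facts.
What is new, to our knowledge, is the use of the Hilbert transform in time for this problem and the resulting proof by continuity.

\section{The setup}

Let $(X,g)$ be a globally hyperbolic spin manifold of even dimension $n+1$ and signature $(+,-,\dots,-)$, with compact Cauchy hypersurfaces.
Let $E\to X$ be a Hermitian bundle with compatible connection $\nE$.
The background has \emph{product structure} near a smooth spacelike Cauchy hypersurface $\Sigma$ if, on a collar $(-\delta,\delta)\times\Sigma$, the metric is $dt^2-g_\Sigma$ and $\nE$ is pulled back from $\Sigma$.
We fix two such hypersurfaces $\Sigma_1$ and $\Sigma_2$, with $\Sigma_1$ in the past of $\Sigma_2$, and put $M=J^+(\Sigma_1)\cap J^-(\Sigma_2)$.
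We may assume they are disjoint, since sliding $\Sigma_1$ backwards in its collar changes none of the quantities we study.

\subsection{The Weyl equation}
Write $\langle\cdot,\cdot\rangle$ for the indefinite inner product on $SX\otimes E$, antilinear in the first argument, and $\slashed Z$ for Clifford multiplication by a vector $Z$.
The Weyl equation $\slashed\nabla u=0$ for sections of $S_RX\otimes E$ has a well-posed Cauchy problem \cite{Dimock}.
For solutions $u,u'$ the current $Z\mapsto\langle u,\slashed Zu'\rangle$ is divergence free.
Its flux
\[
(u,u')=\int_\Sigma\langle u,\slashed\nu u'\rangle\dA ,
\]
where $\nu$ is the future unit normal, is a positive definite scalar product independent of the Cauchy hypersurface $\Sigma$.
Restriction to $\Sigma$ identifies the completed solution space $\Sol$ with $L^2(\Sigma;S_RX\otimes E)$.
The propagator $G:C_0^\infty(X;S_LX\otimes E)\to\Sol$ is characterized by
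\begin{equation}\label{eq:G}
(Gv,u)=-\int_X\langle v,u\rangle\dV\qquad\text{for all }u\in\Sol .
\end{equation}

The bundle $S_RX|_\Sigma$ is the spinor bundle of $\Sigma$.
Let $D_\Sigma$ be the Dirac operator of $\Sigma$ twisted by $E$.
We fix its sign, as in \cite{BS19}, so that the Weyl equation reads $\partial_tu=iD_\Sigma u$ on a product collar.\footnote{In \cite{BS16} the symbol $\slashed\nabla_\Sigma$ is used on both chiralities, where it has opposite spectra. Our $D_\Sigma$ corresponds under Dirac conjugation to the operator $\slashed\nabla{}^*_\Sigma$ whose spectral projector gives the two-point function there.}
The orientation is the matching one: for a Riemannian metric, the half of the Dirac operator with index density $+\Ahat\wedge\ch(\nE)$ is $\partial_t+D_\Sigma$ on a product collar, up to a bundle isomorphism.
We abbreviate $D_j=D_{\Sigma_j}$.

\subsection{Two facts about the $\eta$-invariant}\label{sec:eta}
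For a twisted Dirac operator $D$ on a closed odd-dimensional Riemannian spin manifold put
\[
h(D)=\dim\ker D,\qquad \xi(D)=\tfrac12\big(h(D)+\eta(D)\big).
\]
Note that $\xi(-D)=h(D)-\xi(D)$.

The first fact is a consequence of \cite[Thm.~4.2]{APS}.
Let $W$ be a compact even-dimensional \emph{Riemannian} spin manifold with a Hermitian bundle and compatible connection, all of product type near $\partial W$.
Suppose that the chiral Dirac operator is $\partial_s+D$ there, up to a bundle isomorphism, where $s$ is the distance from $\partial W$.
Then
\begin{equation}\label{eq:APS}
\int_W\Ahat\wedge\ch(\nE)-\xi(D)\in\Z .
\end{equation}

The second fact is the estimate $\Tr(De^{-\tau D^2})=O(\tau^{1/2})$ as $\tau\to0$ \cite[Thm.~2.4]{BF}, which gives
\begin{equation}\label{eq:BF}
\eta(D)=\frac1{\sqrt\pi}\int_0^\infty\Tr\big(De^{-\tau D^2}\big)\frac{d\tau}{\sqrt\tau}.
\end{equation}
The estimate says that the leading coefficients of a heat expansion vanish.
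It is uniform in smooth compact families of metrics and connections, because the remainder of the heat expansion is \cite[Sec.~2.7]{BGV}.

\subsection{Deformation to a static background}\label{sec:deform}
By Appendix~\ref{app:time}, a neighborhood of $M$ has the form $Y=(-\delta,T+\delta)\times\Sigma_1$, with $M=[0,T]\times\Sigma_1$ and $g=N^2dt^2-g_t$.
Moreover, $|t|<\delta$ and $|t-T|<\delta$ are product collars of $\Sigma_1$ and $\Sigma_2$.
Parallel transport along the $t$-lines identifies $E$ with the pull-back of $E|_{\Sigma_1}$.
Let $\nabla^0$ be the pull-back of $\nE|_{\Sigma_1}$, and for $\sigma\in[0,1]$ set
\[
g^\sigma=(1-\sigma)(dt^2-g_0)+\sigma g=:N_\sigma^2dt^2-g_t^\sigma,
\qquad
\nabla^\sigma=(1-\sigma)\nabla^0+\sigma\nE .
\]
Each of these backgrounds is a product on both collars, and on the first collar it does not depend on $\sigma$.
For $\sigma=1$ we have the given background.
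For $\sigma=0$ we have a product on all of $Y$.

The twisted right-handed spinor bundles of the metrics $g^\sigma$ form a smooth bundle over $[0,1]\times Y$, with Hermitian metric $\langle\cdot,\slashed\nu\,\cdot\rangle$.
Choose a unitary connection on it that agrees on the collars, in the $t$-direction, with the twisted spin connection.
Transport spinors to $t=0$ along the $t$-lines and multiply by the square root of the ratio of the volume densities.
This identifies the $L^2$-spaces of all slices unitarily with that of $\Sigma_1$.
The Weyl equation becomes
\begin{equation}\label{eq:evol}
\partial_tu=iA_\sigma(t)u ,
\end{equation}
where $A_\sigma(t)$ is a first-order differential operator on $\Sigma_1$ with coefficients smooth in all variables.
It is elliptic, since its principal symbol is that of the Dirac operator of the slice times $N_\sigma$.
It is formally selfadjoint, since the flux is conserved.
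Finally,
\begin{equation}\label{eq:ends}
A_\sigma(t)=D_1\quad\text{for }|t|<\delta,\qquad
A_\sigma(t)=D_2^\sigma\quad\text{for }|t-T|<\delta ,
\end{equation}
where $D_2^\sigma$ is the Dirac operator of the slice $t=T$ in the background $(g^\sigma,\nabla^\sigma)$.

\subsection{The evolution operator}\label{sec:order}
Let $H^k$ be the Sobolev spaces on $\Sigma_1$.
We say that a family of operators \emph{has order $m$} if, for each $k\in\Z$, it is norm continuous in its parameters as a family of maps $H^{k+m}\to H^k$.
Orders add under composition and are preserved by integration over compact intervals.
A family that has every order consists of smoothing operators.
Its trace is continuous, because the inclusion $H^{n+1}\subset L^2$ is of trace class.

The family $A_\sigma(t)$ has order $1$.
By ellipticity and selfadjointness, $A_\sigma(t)+i$ is an isomorphism $H^{k+1}\to H^k$.
Hence $(A_\sigma(t)+i)^{-1}$ and all its $t$-derivatives have order $-1$.

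Let $U_\sigma(t)$ be the unitary solution operator of \eqref{eq:evol} with $U_\sigma(0)=1$.
By the energy estimate for symmetric hyperbolic systems \cite[Ch.~IV]{Taylor}, the operators $U_\sigma(t)^{\pm1}$ are bounded on each $H^k$, locally uniformly in $(\sigma,t)$.
Now $\partial_tU_\sigma=iA_\sigma U_\sigma$ and
\[
U_\sigma(t)-U_{\sigma'}(t)
=i\,U_\sigma(t)\int_0^tU_\sigma(r)^{-1}\big(A_\sigma(r)-A_{\sigma'}(r)\big)U_{\sigma'}(r)\,dr .
\]
So $U_\sigma(t)$ is locally Lipschitz in $(\sigma,t)$ as a map $H^{k+1}\to H^k$.
The same holds for its inverse, by $U^{-1}-U'^{-1}=U^{-1}(U'-U)U'^{-1}$.
Thus $U_\sigma(t)^{\pm1}$ have order $1$.

\section{Vacuum states and their relative charge}

\subsection{The relative charge as a trace}\label{sec:charge}
We recall the definitions from \cite{BS16}.
The field algebra is the CAR algebra generated by the smeared fields $\overline\Psi(v)$ and $\Psi(\overline v)=\overline\Psi(v)^*$, where $v\in C_0^\infty(X;S_LX\otimes E)$ and $\overline v=\langle v,\cdot\rangle$.
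The nonzero anticommutators are $\{\overline\Psi(v),\Psi(\overline w)\}=(Gw,Gv)$.
Let $p=\chi_{[0,\infty)}$, and let $P_j$ be the projector on $\Sol$ that acts as $p(D_j)$ on the Cauchy data on $\Sigma_j$.
The Fock state $\omega_j=\omega_{\Sigma_j}$ is the quasi-free state with
\[
\omega_j\big(\overline\Psi(v)\Psi(\overline w)\big)=(Gw,P_jGv).
\]
The \emph{relative current} is
\[
J(Z)=\lim_{y\to x}\,(\omega_1-\omega_2)\big(\overline\Psi(x)\slashed Z\Psi(y)\big),\qquad Z\in T_xX ,
\]
and the \emph{relative right-handed charge} is $Q_R^{\omega_1,\omega_2}=\int_\Sigma J(\nu)\dA$.

We shall prove in Section~\ref{sec:integer} that $P_1-P_2$, acting on Cauchy data on $\Sigma_1$, is smoothing.
Granting this, let $u_1,u_2,\dots$ be solutions whose data form an orthonormal eigenbasis of $D_1$, ordered by the absolute value of the eigenvalue.
Put $c_{ab}=(u_a,(P_1-P_2)u_b)$.
The $c_{ab}$ decay rapidly, while each $C^k$-norm of $u_a$ on a compact set grows polynomially in $a$.
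By \eqref{eq:G},
\[
(\omega_1-\omega_2)\big(\overline\Psi(v)\Psi(\overline w)\big)
=\sum_{a,b}c_{ab}\int_X\langle u_b,v\rangle\dV\int_X\langle w,u_a\rangle\dV .
\]
The difference of the two-point functions is therefore the smooth section $\sum c_{ab}\,\overline{u_b}(x)\otimes u_a(y)$, and $J(Z)=\sum c_{ab}\langle u_b,\slashed Zu_a\rangle$.
Taking the flux through any Cauchy hypersurface gives
\begin{equation}\label{eq:Qtrace}
Q_R^{\omega_1,\omega_2}=\sum_a c_{aa}=\Tr(P_1-P_2).
\end{equation}

\subsection{The Hilbert transform in time}\label{sec:hilbert}
Fix a real even function $\varphi\in C_0^\infty((-\delta,\delta))$ with $\varphi(0)=1$, and put
\[
f(\lambda)=\frac1\pi\int_\R\varphi(r)\,\frac{\sin r\lambda}{r}\,dr .
\]
This function is odd, and $f'$ is a Schwartz function with integral $2$.
Hence $f-\erf$ is a Schwartz function and $\sgn-f$ decays rapidly.
Here $\erf\lambda=\frac2{\sqrt\pi}\int_0^\lambda e^{-x^2}dx$ and $\sgn=2p-1$, so that $\sgn0=1$.
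The main step of the paper is the following claim.

\medskip
\emph{The operators
\begin{equation}\label{eq:K}
K_\sigma=U_\sigma(T)^{-1}f(D_2^\sigma)\,U_\sigma(T)-f(D_1)
\end{equation}
are smoothing, and $\Tr K_\sigma$ is continuous in $\sigma$.}
\medskip

To prove it we drop $\sigma$ from the notation.
For a smooth solution $u$ of \eqref{eq:evol} and $t\in[0,T]$ define the truncated Hilbert transform
\[
\tilde u(t)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\varphi(r)\,u(t+r)\,\frac{dr}r
=\frac1{2\pi i}\int\varphi(r)\,\frac{u(t+r)-u(t-r)}{r}\,dr .
\]
For $t=0$ and $t=T$, equation \eqref{eq:ends} gives $u(t+r)=e^{irA(t)}u(t)$ on the support of $\varphi$.
Thus
\[
\tilde u(0)=f(D_1)u(0),\qquad \tilde u(T)=f(D_2^\sigma)u(T).
\]
For general $t$, equation \eqref{eq:evol} gives
\[
\big(\partial_t-iA(t)\big)\tilde u(t)=\int B_0(t,r)\,u(t+r)\,dr,
\qquad
B_0(t,r)=\frac{\varphi(r)}{\pi}\,\frac{A(t+r)-A(t)}{r}.
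\]
The singularity at $r=0$ has cancelled: $B_0$ is a smooth family of first-order differential operators, compactly supported in $r$.
Integrating $\partial_t(U^{-1}\tilde u)=U^{-1}(\partial_t-iA)\tilde u$ from $0$ to $T$, we obtain the case $m=0$ of
\begin{equation}\label{eq:Kint}
K=\int_0^T\!\!\int U(t)^{-1}B_m(t,r)\,U(t+r)\,dr\,dt .
\end{equation}
By the evolution equation,
\[
U(t+r)=i\,\big(A(t+r)+i\big)^{-1}(1-\partial_r)\,U(t+r).
\]
Insert this into \eqref{eq:Kint}, applied to a smooth section, and integrate by parts in $r$.
We find that \eqref{eq:Kint} holds for every $m$, with
\[
B_{m+1}(t,r)=i\,(1+\partial_r)\Big[B_m(t,r)\big(A(t+r)+i\big)^{-1}\Big].
\]
By induction, $B_m$ is compactly supported in $r$, and $B_m$ and all its $r$-derivatives have order $1-m$ as families in $(\sigma,t,r)$.
So $K_\sigma$ has order $3-m$ for every $m$.
By Section~\ref{sec:order}, this proves the claim.

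\subsection{Smoothness and integrality}\label{sec:integer}
Put $P=p(D_1)$ and $P'=U_\sigma(T)^{-1}p(D_2^\sigma)U_\sigma(T)$.
For $\sigma=1$ these are $P_1$ and $P_2$, acting on data on $\Sigma_1$.
By \eqref{eq:K},
\[
2(P-P')=(\sgn-f)(D_1)-U_\sigma(T)^{-1}(\sgn-f)(D_2^\sigma)\,U_\sigma(T)-K_\sigma .
\]
All three terms are smoothing, the first two because $\sgn-f$ decays rapidly.
This supplies the fact used in Section~\ref{sec:charge}.
With $\xi_f(D):=\frac12\Tr\big((\sgn-f)(D)\big)$ we get
\begin{equation}\label{eq:Qsigma}
Q_\sigma:=\Tr(P-P')=\xi_f(D_1)-\xi_f(D_2^\sigma)-\tfrac12\Tr K_\sigma .
\end{equation}

The number $Q_\sigma$ is an integer, by the following argument from \cite{ASS}.
The operators $C=P-P'$ and $C'=1-P-P'$ anticommute and satisfy $C^2+C'^2=1$.
For $0<\lambda<1$, the operator $C'$ therefore maps $\ker(C-\lambda)$ isomorphically onto $\ker(C+\lambda)$.
These eigenvalues cancel in the trace, and
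\begin{equation}\label{eq:int}
Q_\sigma=\dim\ker(C-1)-\dim\ker(C+1)\in\Z .
\end{equation}

\subsection{Comparison with the $\eta$-invariant}\label{sec:jumps}
Both $\xi(D_2^\sigma)$ and $\xi_f(D_2^\sigma)$ jump when an eigenvalue crosses zero.
We show that \emph{their difference is continuous in $\sigma$}.
Write $D=D_2^\sigma$.
An eigenvalue $\lambda\ne0$ contributes $\sgn\lambda-\erf\lambda$ to the part $\tau\ge1$ of \eqref{eq:BF}.
A zero eigenvalue contributes $1=\sgn0-\erf0$ to $h(D)$.
Hence
\begin{equation}\label{eq:xidiff}
2\big(\xi(D)-\xi_f(D)\big)
=\Tr\big((f-\erf)(D)\big)+\frac1{\sqrt\pi}\int_0^1\Tr\big(De^{-\tau D^2}\big)\frac{d\tau}{\sqrt\tau}.
\end{equation}

For any Schwartz function $\psi$, the trace $\Tr\psi(D)$ is continuous in $\sigma$.
Indeed, write $\psi(D)=\psi_1(D)(D+i)^{-n-1}$.
The second factor has order $-n-1$, so it is continuous in trace norm.
The first is continuous in operator norm, since $\psi_1$ vanishes at infinity and is thus a uniform limit of polynomials in $(\lambda\pm i)^{-1}$.

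This applies to the first term of \eqref{eq:xidiff} and to the integrand for each $\tau>0$.
The integrand is uniformly bounded by Section~\ref{sec:eta}.
Dominated convergence now gives the continuity of \eqref{eq:xidiff}.

\subsection{The continuity argument}
Consider
\[
I_\sigma=\int_M\Ahat(g^\sigma)\wedge\ch(\nabla^\sigma),
\qquad
\Delta(\sigma)=Q_\sigma+I_\sigma-\xi(D_1)+\xi(D_2^\sigma).
\]

\emph{The function $\Delta$ is continuous.}
By \eqref{eq:Qsigma},
\[
\Delta(\sigma)=I_\sigma-\tfrac12\Tr K_\sigma-(\xi-\xi_f)(D_1)+(\xi-\xi_f)(D_2^\sigma).
\]
The first term is smooth in $\sigma$ and the third is constant.
The other two are continuous by Sections~\ref{sec:hilbert} and~\ref{sec:jumps}.

\emph{It takes integer values.}
On the collars, the Levi-Civita connection of $g^\sigma$ equals that of the Riemannian metric $N_\sigma^2dt^2+g_t^\sigma$.
The $\Ahat$-form is a $\mathrm{GL}(n+1,\R)$-invariant polynomial in the curvature.
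By Chern--Weil theory, the two $\Ahat$-forms differ by the differential of a form that vanishes on the collars.
By Stokes' theorem, $I_\sigma$ can thus be computed with the Riemannian metric.
Apply \eqref{eq:APS} to $M$ with this metric.
The boundary operator is $D_1\oplus(-D_2^\sigma)$, and $\xi(-D_2^\sigma)\equiv-\xi(D_2^\sigma)$ modulo $\Z$.
Hence $I_\sigma-\xi(D_1)+\xi(D_2^\sigma)\in\Z$.
Together with \eqref{eq:int}, this gives $\Delta(\sigma)\in\Z$.

\emph{It vanishes at $\sigma=0$.}
In the product background the evolution intertwines $D_1$ and $D_2^0$, so $Q_0=0$ and $\xi(D_2^0)=\xi(D_1)$.
The characteristic forms are pulled back from $\Sigma_1$, so $I_0=0$.

It follows that $\Delta(1)=0$.

\subsection{The result and an example}
By \eqref{eq:Qtrace} we have $Q_1=Q_R^{\omega_1,\omega_2}$.
The equation $\Delta(1)=0$ is therefore the theorem of B\"ar and Strohmaier, whose proof is now complete.

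\begin{theorem}\label{thm:main}
Let $X$ be a spatially compact globally hyperbolic spin manifold of even dimension, and let $E$ be a Hermitian bundle over $X$ with compatible connection $\nE$.
Suppose that the background has product structure near smooth spacelike Cauchy hypersurfaces $\Sigma_1$ and $\Sigma_2$, the first in the past of the second, and let $M$ be the region between them.

Then the two-point functions of the Fock states $\omega_{\Sigma_1}$ and $\omega_{\Sigma_2}$ differ by a smooth kernel, and
\[
Q_R^{\omega_{\Sigma_1},\omega_{\Sigma_2}}
=-\int_M\Ahat\wedge\ch(\nE)
+\frac{h(D_{\Sigma_1})-h(D_{\Sigma_2})+\eta(D_{\Sigma_1})-\eta(D_{\Sigma_2})}{2}.
\]
\end{theorem}

For left-handed spinors the orientation is reversed and $D_j$ becomes $-D_j$.
The left-handed states of \cite{BS16} use $\chi_{(0,\infty)}$ in place of $p$, which lowers the trace by $h(D_1)-h(D_2)$.
Since $\xi(-D)-h(D)=-\xi(D)$, the theorem gives $Q_L=-Q_R$.
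The total relative charge thus vanishes, and the relative chiral charge is $2Q_R$.

\begin{exa}
The circle provides a check on the signs.
Take the flat cylinder over $\R/2\pi\Z$ with periodic spinors and the connection $d+ia(t)\,d\theta$, where $a$ is constant near $0$ and near $T$.
Then $A(t)=-i\partial_\theta+a(t)$ has the eigenvalues $k+a(t)$, $k\in\Z$, and its eigenvectors do not depend on $t$.
Counting nonnegative eigenvalues gives
\[
Q_R=\lfloor a(0)\rfloor-\lfloor a(T)\rfloor .
\]
Our convention orients the cylinder by $d\theta\wedge dt$, so $\int_M\ch(\nE)=a(T)-a(0)$.
The Hurwitz $\zeta$-function gives $\xi(-i\partial_\theta+a)=\frac12-a+\lfloor a\rfloor$.
The theorem therefore yields the same value of $Q_R$.
For $\delta\le2\pi$, Poisson summation gives $\sum_kf'(k+a)=2$, and so $\frac12\Tr K=a(T)-a(0)$.
In this example the last term of \eqref{eq:Qsigma} is exactly the anomaly integral.
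\end{exa}

\section{Concluding remarks}

Equation \eqref{eq:Qsigma} splits the created charge into spectral terms on the two hypersurfaces and a bulk term that is continuous in the background.
Its derivation used only that $A(t)$ is a smooth selfadjoint elliptic family of first order, constant near both ends.
Neither Clifford relations nor null geodesics entered it.
The index interpretation can be read off from \eqref{eq:int}.
The two kernels there consist of the solutions that lie in the nonnegative spectral subspace at one end and in the negative one at the other.

The method has limits.
It relies on integrality, hence on spatial compactness, and it does not give the local formula of \cite{BSlocal}.
It also does not treat the non-product boundaries allowed in the index theorem of \cite{BS19}.
It would be interesting to extract the local anomaly directly from \eqref{eq:Kint} by shrinking the support of $\varphi$.

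\appendix

\section{A time function adapted to the collars}\label{app:time}

We construct the splitting used in Section~\ref{sec:deform}.
A similar patching argument appears in \cite[Sec.~2]{IR}.
By \cite{BeSa} there is a smooth function $t_0$ on $X$ whose gradient is future timelike.
Let $s_j$ be the product time on a collar $|s_j|<4\varepsilon$ of $\Sigma_j$, the two collars being disjoint.

Choose a smooth nondecreasing function $b$ with $b(s)=s$ for $|s|\le2\varepsilon$ and $b'(s)=0$ for $|s|\ge3\varepsilon$.
Extend $b(s_j)$ to $X$ by constants on the two sides of $\Sigma_j$.
Let $\chi$ be a smooth function that vanishes on the sets $|s_j|\le\varepsilon$ and equals $1$ outside the sets $|s_j|<2\varepsilon$.
For $c>0$ put
\[
t=b(s_1)+b(s_2)+c\,\chi\,t_0 .
\]
On the compact sets $|s_j|\le2\varepsilon$ we have $dt=ds_j+c\,d(\chi t_0)$, which is future timelike for small $c$.
Elsewhere $dt$ is the sum of $c\,dt_0$ and nonnegative multiples of the $ds_j$, so it is future timelike there too.
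After adding a constant, $t=s_1$ for $|s_1|<\varepsilon$ and $t=T+s_2$ for $|s_2|<\varepsilon$, with some $T>0$.

The maximal integral curves of $\grad t/g(\grad t,\grad t)$ are inextendible timelike curves parametrized by $t$.
Each meets $\Sigma_1$ and $\Sigma_2$ exactly once.
They are orthogonal to the level sets of $t$, and they are the product lines on the collars.
Their flow therefore gives the required splitting, with $\delta=\varepsilon$.

\end{document}
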